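\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\poly}{\mathrm{poly}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\begin{document}
\title{Approximate counting in equivariant quantum Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give fully polynomial randomized approximation schemes for the
coefficients obtained by iterating the Pieri rules of quantum Schubert
calculus. They cover arbitrary products of nef divisors in the
equivariant quantum cohomology of every $G/P$, and arbitrary products
of special Schubert classes in the quantum cohomology of Grassmannians.
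The rank, the degree and the number of factors are all part of the input.
\end{abstract}
\maketitle

\section{Introduction}

In the equivariant quantum cohomology of a flag variety $X=G/P$,
multiplication by a divisor is given by an explicit positive rule.
Mihalcea proved this rule for Grassmannians in \cite{Mi1} and in general
in \cite{Mi2}, and derived from it an algorithm for the whole
multiplication table. On a Grassmannian there is also Bertram's quantum
Pieri rule for the special Schubert classes (\cite{Be}). It is easy to
apply either rule once. Applying it many times leads through
exponentially many Schubert classes, and already for divisors the
resulting coefficients include all permanents (see \S 6).

We show that these coefficients can nevertheless be approximated, to any
relative accuracy, in polynomial time.

Earlier complexity results in Schubert calculus mostly concern exact
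values or vanishing. Littlewood-Richardson coefficients and type A
Schubert coefficients are $\#\mathrm P$-complete (\cite{N1,HY}), and the
vanishing of Schubert coefficients can be tested in randomized polynomial
time (\cite{PR}). Narayanan \cite{N2} approximates those classical
Littlewood-Richardson coefficients which lie sufficiently deep in the Horn
cone. The algorithms below require no condition of this kind.\\

\noindent \textbf{Conventions:} 1. All integers in the input, including
the rank of $G$, are written in unary. The symbol $\poly$ stands for a
quantity bounded by a fixed polynomial in the size of the input.

2. An \textit{FPRAS} for a nonnegative quantity $V$ is a randomized
algorithm which, given $0<\varepsilon<1$, runs in time polynomial in the
input size and $1/\varepsilon$, and with probability at least $3/4$ returns
a number between $(1-\varepsilon)V$ and $(1+\varepsilon)V$.\\

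\noindent \textbf{Notations:} The Schubert classes are $\sigma_w$, or
$\sigma_\lambda$ on the Grassmannian $Gr(p,m)$. The quantum product is
$\star$ and the equivariant quantum product is $\circ$. If
$\omega=\sum n_i\omega_i$ is a dominant character of $P$, put
$\sigma(\omega)=\sum n_i\sigma_{s_i}$. The \textit{special} classes of
$Gr(p,m)$ are the $\sigma_{(c)}$ and the $\sigma_{(1^c)}$.

\subsection{Statement of the results}
Let $\omega^1,\dots,\omega^N$ be dominant characters of $P$, and write
\[ \sigma(\omega^1)\circ\cdots\circ\sigma(\omega^N)\circ\sigma_u
=\sum_{v,d} M_u^{v,d}\,q^d\sigma_v .\]
Each $M_u^{v,d}$ is a homogeneous polynomial in the simple roots, with
nonnegative coefficients.

\begin{thm}\label{A} There is an FPRAS for each coefficient of the
polynomial $M_u^{v,d}$, and for its value at any given nonnegative integer
values of the simple roots. The simple group $G$, the parabolic $P$, the
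weights $\omega^j$, and $u,v,d$ are all part of the input. \end{thm}

\begin{thm}\label{B} There is an FPRAS for the coefficient of
$q^d\sigma_\nu$ in $A_1\star\cdots\star A_r\star\sigma_\lambda$, where
$A_1,\dots,A_r$ are special classes of $Gr(p,m)$ and $\lambda,\nu,d$ are
arbitrary. It runs in time polynomial in $m$, $r$ and $1/\varepsilon$.
\end{thm}

The numbers in Theorem \ref{B} include all genus $0$ values of the
Vafa-Intriligator formula. The relation between quantum cohomology and
the fusion ring (see e.g. \cite{KS}) gives part (a) of the next statement,
and the classical case of Theorem \ref{A} gives part (b).\\

\noindent \textbf{Corollary} \textit{There is an FPRAS for (a) the genus
$0$ Verlinde numbers of $SU(p)$ with two arbitrary weights and any number
of symmetric and exterior powers, in all ranks and levels; (b) the
intersection numbers of nef divisors of $G/P$ on any Richardson variety.}\\

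\noindent \textit{Remark:} We do not obtain an FPRAS for the structure
constants with three arbitrary Schubert classes. The obstacle is explained
in \S 6.\\

Both theorems follow from one inequality. Suppose that the total degree of
the factors $A_1,\dots,A_r$ is one less than required. They then cut out a
curve, and this curve degenerates to a weighted graph built from Pieri
chains, whose edges lie in levels $1,\dots,r-1$. Each way of supplying the
missing degree gives a probability measure on the vertices. Let $Z_j$ be
the coefficient obtained by raising the degree of $A_j$. The precise
definitions and statement are in \S 4.\\

\noindent \textbf{Main Lemma} \textit{Suppose $0<s_1\leqslant\dots\leqslant
s_r$, with each $s_j$ at most $Z_j$ up to a polynomial factor, or else
exponentially small. The means of a function $\varphi$ under two of these
measures satisfy}
\[ |\ex\varphi-\ex'\varphi|^2\leqslant \poly\cdot\sum_{j}\frac1{s_{j+1}}
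\sum_{e\textit{ of level }j}\wt(e)(\nabla_e\varphi)^2 .\]

The weights $1/s_j$ are the essential point. The $Z_j$ can differ by
exponential factors, so an unweighted random walk can get lost among the
most numerous vertices. Since the $A_j$ commute, we may sort them by scale
and degenerate each one at its own speed. The lemma then comes from the
Hodge index theorem on a single surface.

The idea of weighting different kinds of defects, and of learning the
weights, is due to Jerrum, Sinclair and Vigoda \cite{JSV}. Controlling such
weights by a quadratic form with one positive eigenvalue (cf. \cite{BH}) is
an idea I recall from \cite{OA}, on common bases of two matroids. No result
of these papers is used below. The link between intersection numbers on a
fibered surface and electrical networks is classical (see \cite{Z}), as is
the degeneration of the diagonal by a torus (see \cite{Br}).

\section{Preliminaries}

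\subsection{The Chevalley and Pieri rules}
Let $G$ be simple and simply connected, with opposite Borel subgroups
$B\subset P$ and $B^-$, and $T=B\cap B^-$. Let $R^+$ be the positive roots,
$\theta$ the highest root, $h$ the Coxeter number, and $R_P$ the roots of
the Levi subgroup of $P$. Let $I$ index the simple roots outside $R_P$.
Write $\lfloor w\rfloor\in W^P$ for the minimal representative of $wW_P$.
The class $\sigma_w$ is that of $X^w=\overline{B^-wP/P}$, and its dual is
the class of $X_w=\overline{BwP/P}$.

Degrees of curves lie in $\z^I$. Put
$d(\beta)=(\langle\omega_i,\beta^\vee\rangle)_{i\in I}$,
$|d|=\sum d_i$ and $c(d)=\int_dc_1(X)$. For $d\geqslant0$ we have
$c(d)\geqslant2|d|$, and on $Gr(p,m)$ we have $c(d)=md$. With the
appropriate sign convention for characters, the equivariant quantum
Chevalley rule (\cite{FW,Mi2}) is
\begin{equation}\label{chev}
\sigma(\omega)\circ\sigma_w=(\omega-w\omega)\sigma_w
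+\sum\langle\omega,\beta^\vee\rangle\sigma_{\lfloor ws_\beta\rfloor}
+\sum\langle\omega,\beta^\vee\rangle q^{d(\beta)}
\sigma_{\lfloor ws_\beta\rfloor}.
\end{equation}
The sums are over $\beta\in R^+\smallsetminus R_P$ for which
$\ell(\lfloor ws_\beta\rfloor)$ equals $\ell(w)+1$, respectively
$\ell(w)+1-c(d(\beta))$.

On $Gr(p,m)$, the classes $q^e\sigma_\lambda$ ($e\in\z$) correspond to
\textit{cylindric shapes}: weakly decreasing integer sequences
$(x_i)_{i\in\z}$ with $x_{i+p}=x_i-(m-p)$. Multiplication by $\sigma_{(c)}$
(resp. $\sigma_{(1^c)}$) adds a horizontal (resp. vertical) strip with $c$
boxes per period, in all possible ways (\cite{Be,Po}). This includes the
case $c=m-p+1$ (resp. $c=p+1$), where we define the class to be $0$.

\subsection{States, insertions and chains}
Fix dominant coweights $\xi_1,\dots,\xi_D$ of the adjoint group. In
$QH^*_T(X)[q^{-1}]$, specialize each root $\alpha$ to
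$\sum_k\alpha(\xi_k)\eta_k$, where the $\eta_k$ are new variables with
$\eta_k^2=0$. This gives a commutative ring with basis
$q^e\sigma_w\prod_{k\in J}\eta_k$. We call the index $x=(w,e,J)$ a
\textit{state}, of rank $\rk x=\ell(w)+c(e)+|J|$. For an element $A$ of the
ring, $A(x,y)$ denotes the coefficient of $y$ in $A\cdot x$.

An \textit{insertion} is an element of one of two kinds.
\begin{itemize}
\item A \textit{divisor} $L=\sigma(\omega)+\sum n_k\eta_k$, with $\omega$
dominant and integers $n_k\geqslant0$. We put $L^+=L^2$ and $L^-=1$.
\item For $X=Gr(p,m)$ and $D=0$, a \textit{row} $A=\sigma_{(c)}$ or a
\textit{column} $A=\sigma_{(1^c)}$. Then $A^\pm$ is the class of the same
kind and of degree $c\pm1$.
\end{itemize}
Let $\Lambda=\sigma(\sum_{i\in I}\omega_i)+\sum_k\eta_k$. On the
Grassmannian, $\Lambda$ may be regarded as a divisor, a row or a column.
Write $x\to y$, and call this a \textit{cover}, if $\Lambda(x,y)>0$. Covers
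generate a partial order $\leqslant$. There are $\poly$ covers from or to
a given state, and they can be listed in polynomial time.

A \textit{chain} from $x$ to $y$ for the list $A_1,\dots,A_r$ is a sequence
$x=x_0,\dots,x_r=y$ whose \textit{weight} $\prod_jA_j(x_{j-1},x_j)$ is
positive. The total weight of the chains is $(A_1\cdots A_r)(x,y)$, and it
does not depend on the order of the list.

It suffices to approximate such total weights. This is clear for Theorem
\ref{B}. For Theorem \ref{A}, let $D$ be the degree of $M_u^{v,d}$. The
total weight from $(u,0,\emptyset)$ to $(v,d,\{1,\dots,D\})$ is
$\partial_{\xi_1}\cdots\partial_{\xi_D}M_u^{v,d}$. Up to known factorials,
this is a value of the polynomial when the $\xi_k$ are equal, and one of
its coefficients when they are fundamental coweights. We may assume
$d\geqslant0$ and $0\leqslant D\leqslant N$, so $|d|\leqslant\poly$.

All the entries $A(x,y)$ of our insertions are integers bounded by $\poly$,
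so all total weights below are at most $2^{\poly}$. We fix
$\varepsilon_0=2^{-\poly}\leqslant1$ such that they are at most
$1/\varepsilon_0$.

\subsection{Simple covers}
Let $D=0$ and put $\alpha_0=-\theta$. A cover from $(w,e)$, given by the
root $\beta$ in (\ref{chev}), is \textit{simple} if $w\beta$ is $\alpha_0$
or a simple root.

\begin{lemma}\label{path} One can find, in polynomial time, a state from
which both $(u,0)$ and $(v,d)$ are reached by sequences of $\poly$ simple
covers, together with these sequences. \end{lemma}

\begin{proof} The affine Weyl group acts on the states, viewed as the cosets
of the elements $wt_e$ modulo the affine Weyl group of the Levi subgroup.
If $w^{-1}\alpha_i\in R_P$, then $s_i$ fixes $x=(w,e)$. If $w^{-1}\alpha_i$
is negative and not in $R_P$, then $s_ix\to x$ is a simple cover (for $i=0$
see \cite[\S 5]{LNSSS}). So we can descend from $(w,e)$ to $(\mathrm{id},e)$.

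Let $\delta$ be a dominant element of the coroot lattice. All inversions of
$t_{-\delta}$ have negative finite part. Hence a reduced word for
$t_{-\delta}$ takes $(\mathrm{id},e)$ to $(\mathrm{id},e-\delta)$ by steps
which descend or stand still. Use $\delta=6|d|\rho^\vee$ for $(u,0)$, and
$\delta=6|d|\rho^\vee+\sum d_i\alpha_i^\vee$ for $(v,d)$. \end{proof}

\section{Spaces of quasimaps}

In this section we realize the total weights as intersection numbers on
varieties with a $\cx^*$-action whose fixed points are the states. For
background on quasimaps see \cite{FFKM}.

\subsection{The cells}
Let $V_i$ be the representation with highest weight $\omega_i$, so that
$X\subset\prod_{i\in I}\pp(V_i)$. A \textit{quasimap} is a tuple of nonzero
Laurent polynomials $f_i\in V_i[z,z^{-1}]$, each up to a scalar, whose value
at a general $z$ lies in $X$. It determines a morphism $\bar f:\pp^1\to X$.
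A \textit{zero} of $f$ is a point $z\in\cx^*$ where some $f_i$ vanishes.

The coweights $\xi_k$ define a torus bundle on $(\pp^1)^D$. We work in the
associated bundle of spaces of quasimaps, with the exponents of $z$ in a
bounded range. It lies in a fiber product of split projective bundles. Let
$\eta_k$ be the class of a point in the $k$-th factor of the base. A divisor
insertion defines a line bundle, normalized so that the coordinates of weight
$\mu$ in $f_i$ are sections of class $\sigma(\omega_i)-(\omega_i-\mu)$.
Since $(\omega_i-\mu)(\xi_k)\geqslant0$, every divisor insertion is globally
generated and $\Lambda$ is very ample. We use the monomial sections of
$\Lambda$ as projective coordinates.

Identify the state $(w,e,J)$ with the quasimap $(z^{e_i}v_{w\omega_i})$ over
the point of $(\pp^1)^D$ whose coordinates are $\infty$ on $J$ and $0$
elsewhere. Here $v_\mu$ is an extremal weight vector. Each state is a
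coordinate point.

For $D=0$, let $a\in\cx^*$ act by
$(\gamma(a)f)(z)=\rho^\vee(a)^{-1}f(a^hz)$. In general, take the power
$1+\sum_k\theta(\xi_k)$ of this action and compose it with a lift of the
standard action on $(\pp^1)^D$. Over a fixed point of the base, the lift
changes the cocharacter by a sum of distinct terms $\pm\xi_k$. So over each
such point, $\gamma$ has positive weight on every root of the Iwahori group
$\{g\in G[[z]]:g(0)\in B^-\}$. The weights of $\gamma$ on the sections of our
line bundles are bounded by $\poly$.

Let $Y(x,y)$ be the set of $f$ for which $\gamma(a)f$ tends to $x$ as
$a\to0$ and to $y$ as $a\to\infty$. We say that $f$ \textit{starts} at $x$.
Let $R(x,y)$ be the closure of the set of $f\in Y(x,y)$ without zeros.

\begin{lemma}\label{cells} (a) The sets $Y(x,y)$, for states $x,y$, partition
the quasimaps. The quasimaps with a zero form a subset of $Y(x,y)$ of
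dimension less than $\rk y-\rk x$.

(b) $R(x,y)$ is empty or irreducible of dimension $\rk y-\rk x$.

(c) If $x\to x'$ then $R(x',y)\subset R(x,y)$. \end{lemma}

\begin{proof} Everything is a bundle over a cell or a face of $(\pp^1)^D$, so
we may take $D=0$. Suppose $f_i$ has order $e_i$ at $0$ and
$\bar f(0)\in B^-wP/P$. Then $f$ is in the Iwahori orbit of $(w,e)$, so it
starts there. Likewise its other limit is $(w',e')$, where $e'_i=\deg f_i$
and $\bar f(\infty)\in Bw'P/P$.

So the quasimaps without zeros in $Y(x,y)$ are the maps of degree $e'-e$
which send $0$ and $\infty$ to two opposite Schubert cells. This space has
the expected dimension by Kleiman's theorem, and is irreducible by
\cite[\S 3]{BCMP}. Zeros of total degree $b\neq0$ add $|b|$ parameters and
remove $c(b)>|b|$. This proves (a) and (b).

For (c), consider the two-pointed stable maps to $X\times\pp^1$ of degree
$(e'-e,1)$ whose marked points go to $X^w\times0$ and $X_{w'}\times\infty$.
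By Kleiman's theorem the maps just considered are dense among them. So
Givental's morphism to the space of quasimaps (\cite{G}) sends them all into
$R(x,y)$. This settles a classical cover. For a quantum cover, attach to a
general $f\in R(x',y)$, at $z=0$, a $B^-$-translate of the $T$-stable curve
joining $w$ to $\lfloor ws_\beta\rfloor$. \end{proof}

Let $K$ be the field of Puiseux series in $t$. For a point $f$ over $K$, or
over a valued extension of $K$, let $f[\tau]$ be the reduction of
$\gamma(t^{-\tau})f$. Its nonzero coordinates are those coordinates $p$ which
minimize $\val p(f)-\tau\cdot(\text{weight of }p)$. So $f[\tau]$ is a state,
except at finitely many \textit{breaks} $\tau$. At a break it lies in
$Y(x',x'')$, where $x'$ and $x''$ are the states just before and just after.
The \textit{length} $\rk x''-\rk x'$ of the break is positive, by Lemma
\ref{cells}. We call this the \textit{broken orbit} of $f$.

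Approaching a point of $R(x,y)$ along a general arc shows that it lies on a
broken orbit from $x$ to $y$. In particular, every state in $R(x,y)$ other
than $x$ and $y$ has rank strictly between theirs.

\begin{lemma}\label{closure} Let $x=x_0\leqslant\dots\leqslant x_k=y$. Let
$\mathcal Y\subset R(x,y)^k\times\mathbb A^{k-1}$ be the closure of the locus
where $a_j\neq0$ and $f_j=\gamma(a_j)f_{j+1}$ for all $j<k$. Then the fiber of
$\mathcal Y$ over $0$ contains $\prod_jR(x_{j-1},x_j)$. \end{lemma}

\begin{proof} The general case follows by induction from the case $k=2$.
There the fiber has pure dimension $\rk y-\rk x$, and it consists of pairs
lying in order on a broken orbit. So each component has the form
$R(x,x')\times R(x',y)$. By Lemma \ref{cells}(c), $x_1\in R(x,y)$, hence
$(x_1,x_1)$ lies in some component. Comparing ranks gives $x'=x_1$ for
that component. \end{proof}

\subsection{Intersection numbers}\label{numbers}
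Fix $x,y$, put $N=\rk y-\rk x$, and let $A_1,\dots,A_r$ be insertions of
degrees $c_1,\dots,c_r$. To a quasimap $f\in Y(x,y)$ without zeros, adjoin
for each row $A_j$ a point $z_j\in\pp^1$ and a line $\ell_j$ in the $p$-plane
$\bar f(z_j)$. Do the same for each column, using the annihilator of
$\bar f(z_j)$. Take the closure of the resulting space, in the product of
$R(x,y)$ with the spaces of the $z_j$ and $\ell_j$, and let $\widehat Y$ be a
resolution of this closure. It is irreducible.

For a divisor $A_j$, let $H_j$ be its class on $\widehat Y$ and put
$[A_j]=H_j$. For a row, let $\zeta_j$ and $H_j$ be the hyperplane classes of
$z_j$ and $\ell_j$, and put $[A_j]=\zeta_jH_j^{p-1+c_j}$. For a column,
replace $p$ by $m-p$; we leave this dual case implicit from now on. In every
case $[A_j^+]=[A_j]H_j$ and $[A_j]=[A_j^-]H_j$.

Choose a general hyperplane for each factor of $[A_j]$. These hyperplanes
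impose a closed \textit{condition} $\Gamma_j$ on $f$. For a divisor,
$\Gamma_j$ is a general member of the linear system. For a row, they fix
$z_j$ and a subspace $U_j$, and $\Gamma_j$ says that $z_j$ is a zero of $f$
or $\bar f(z_j)\cap U_j\neq0$.

\begin{lemma}\label{int} (a) If $\sum c_j=N$ then
$\int_{\widehat Y}\prod[A_j]=(A_1\cdots A_r)(x,y)$.

(b) If $\rk x''-\rk x'<c_j$, then $\Gamma_j$ misses $Y(x',x'')$. If
$\rk x''-\rk x'=c_j$, they meet in exactly $A_j(x',x'')$ points. These have
no zeros, and near them $\Gamma_j$ is defined by $c_j$ equations. \end{lemma}

\begin{proof} For (a), represent each divisor by evaluating $f$ at a general
point $z_j$ and applying a general section of the corresponding line bundle
on the $X$-bundle over $(\pp^1)^D$. Consider solutions $f\in Y(x',x'')$ whose
zeros have total degree $b$. The map $\bar f$ varies in dimension at most
$\rk x''-\rk x'-c(b)$. It satisfies a general condition of codimension $c_j$
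at each $z_j$ which is not a zero.

If $b\neq0$, the remaining $c_j$ add up to less than $c(b)$, because $1<2$ for
divisors and $c_j<m$ for special classes. So solutions exist only when $b=0$,
$x'=x$ and $x''=y$. They are transverse by the theorems of Bertini and
Kleiman. Their number is the equivariant Gromov-Witten invariant with fixed
general marked points, integrated over the relevant face of $(\pp^1)^D$. By
the splitting axiom (\cite{Kim}) it equals $(A_1\cdots A_r)(x,y)$.

Part (b) follows from the case $r=1$, using the same dimension count for
special classes and Bertini's theorem for divisors. \end{proof}

In particular $R(x,y)\neq\emptyset$ exactly when $x\leqslant y$, and the
breaks of length one are covers.

Let $D=0$. For the cover from $x=(w,e)$ to $x'$ given by $\beta$, the curve
$R(x,x')$ is parametrized by $\exp(\psi z^kE_{-w\beta})\cdot x$, with
$\psi\in\cx$. Here $E_{-w\beta}$ is a root vector, $k=0$ for a classical cover
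and $k=1$ for a quantum one. The parameter is the restriction of a ratio
$\psi_{x'}$ of two weight coordinates of some $f_i$. This ratio is regular on
the quasimaps which start at $x$. It is an eigenfunction of $T\times\cx^*$,
where $\cx^*$ rotates $z$. Different covers from $x$ give non-proportional
characters, so $\psi_{x'}$ vanishes on the other curves $R(x,x'')$. Its
$\gamma$-weight is $hk+\operatorname{ht}(w\beta)\geqslant1$, which equals $1$
for a simple cover.

\subsection{Three consequences}

\begin{lemma}\label{null} Let $A$ be an insertion of degree $c\geqslant1$.
Suppose that $\rk y-\rk x=c+1$ and $A^+(x,y)=0$. Then there is at most one
chain from $x$ to $y$ for $(\Lambda,A)$, and at most one for $(A,\Lambda)$.
If one exists then so does the other, with the same weight. \end{lemma}

\begin{proof} Given uniqueness, the last assertion is commutativity. Let $A$
be a row. Then $y/x$ is not a horizontal strip. If removing one box makes it
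one, exactly one column contains two boxes. The $\Lambda$-step must add the
upper of these boxes if it comes first, and the lower if it comes last.

Let $A$ be a divisor. We claim that at most two states lie strictly between
$x$ and $y$. This is clear if the sets $J$ differ, so let $D=0$. If there are
two such states, then $T\times\cx^*$ has a dense orbit on the surface
$R(x,y)$, whose normalization is therefore toric. In its polygon, $x$ is the
unique vertex of least $\gamma$-weight. Each curve $R(x,x')$ in the surface
comes from one of the two edges at this vertex, which proves the claim.

Since $A^2(x,y)=0$, no intermediate $x'$ has both $A(x,x')>0$ and $A(x',y)>0$.
By commutativity, if one of these inequalities holds for some $x'$, the other
also holds for some $x'$. So each holds at most once. \end{proof}

\begin{lemma}\label{pole} Let $D=0$, and let $x\to x'$ be a simple cover with
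$x'\leqslant y$. The polar divisor of $\psi_{x'}$ on the normalization of
$R(x,y)$ pushes forward to $R(x',y)$, with multiplicity one. \end{lemma}

\begin{proof} On $R(x,y)$, the coordinate $p_x$ of the state $x$ vanishes
exactly at the points which do not start at $x$. The components of this set
are the $R(x'',y)$ with $x\to x''\leqslant y$. Let $\val$ be the valuation of
a prime divisor of the normalization above $R(x'',y)$. With respect to $\val$,
the broken orbit of the generic point of $R(x,y)$ passes from $x$ to $x''$ at
some time $-\tau<0$.

Let $n$ be the weight of $\psi_{x''}$. Then $\val\psi_{x''}=-n\tau$, so $n\tau$
is a positive integer. The function $p_{x''}/p_x$ has weight
$n\Lambda(x,x'')$, so $p_x$ vanishes to order $n\tau\Lambda(x,x'')$.
Intersect the divisor of $p_x$ with $\Lambda^{N-1}$, and compare with
$\Lambda^N(x,y)=\sum\Lambda(x,x'')\Lambda^{N-1}(x'',y)$. It follows that
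$n\tau=1$, and that there is a single prime divisor above $R(x'',y)$, which
maps to it birationally.

For $x''=x'$ this gives a simple pole. For $x''\neq x'$, the function
$\psi_{x'}$ has weight $1$ and vanishes on $R(x,x'')$. Thus
$\val\psi_{x'}>-\tau\geqslant-1$, and there is no pole. \end{proof}

In the situation of Lemma \ref{pole}, we also regard a general level set of
$\psi_{x'}$, among the quasimaps starting at $x$, as a condition of degree one.
It satisfies Lemma \ref{int}(b), with entry $1$ on the cover $x\to x'$ and $0$
on all other covers.

\begin{lemma}\label{lift} Let $\Gamma_1,\dots,\Gamma_k$ be conditions whose
degrees are positive and add up to $N$. Let $\tau_1<\dots<\tau_k$ be rational,
and let $(x_0,\dots,x_k)$ be a chain from $x$ to $y$ of weight $n$. Then there
are at least $n$ points $f\in R(x,y)(K)$ such that
$\gamma(t^{-\tau_j})f\in\Gamma_j$ and $f[\tau_j]\in Y(x_{j-1},x_j)$ for all
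$j$. \end{lemma}

\begin{proof} There are $n$ tuples $(f_j)$ with
$f_j\in\Gamma_j\cap Y(x_{j-1},x_j)$. By Lemma \ref{closure}, each lies in the
fiber over $0$ of $\mathcal Y\cap\prod\Gamma_j$. This fiber is finite, by
Lemma \ref{int}(b), because the lengths of the breaks on a broken orbit add
up to at most $N$. Near the tuple, the intersection is cut out by $N$
equations in a variety of dimension $N+k-1$. So its germ maps finitely onto
$(\mathbb A^{k-1},0)$, and we can lift the point with coordinates
$a_j=t^{\tau_{j+1}-\tau_j}$. Different tuples give different lifts.
\end{proof}

\section{Proof of the Main Lemma}

Fix $x\leqslant y$ and $N=\rk y-\rk x$. Let $A_1,\dots,A_r$ ($r\geqslant1$) be
insertions of positive degrees with $\sum c_j=N-1$.

A \textit{$j$-vertex} is a sequence of states $x=x_0,\dots,x_r=y$ with
$A_i(x_{i-1},x_i)>0$ for all $i\neq j$. Its weight is
$A_j^+(x_{j-1},x_j)\prod_{i\neq j}A_i(x_{i-1},x_i)$. We call it \textit{null}
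if this weight is zero. Let $Z_j$ be the total weight of the $j$-vertices.

For $1\leqslant j<r$, an \textit{edge of level $j$} is a chain $e$ for the list
$(A_1,\dots,A_j,\Lambda,A_{j+1},\dots,A_r)$, and $\wt(e)$ is its weight.
Deleting the state just before the $\Lambda$-step gives a $j$-vertex, and
deleting the state just after it gives a $(j+1)$-vertex. These are the ends of
$e$, and $\nabla_e\varphi$ is the difference of the values of $\varphi$ at them.

A \textit{completion} is one of the following sets of weighted chains.
\begin{enumerate}
\item[(i)] The chains for $(L,A_1,\dots,A_r)$, where $L$ is a divisor. The
completion is \textit{standard} if $L=\Lambda$.
\item[(ii)] The chains for $(A_1,\dots,A_a^+,\dots,A_r)$, where $A_a$ is a row
or a column.
\item[(iii)] When $D=0$ and every $A_j$ is the divisor $\Lambda$: the chains
for $(A_1,\dots,A_r)$ from $x'$ to $y$, preceded by a fixed simple cover
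$x\to x'$.
\end{enumerate}
Each chain of a completion determines a vertex. In case (ii) it is itself an
$a$-vertex. In the other cases, deleting the state after $x$ gives a
$1$-vertex. So a completion of positive total weight defines a probability
measure on the vertices.\\

\noindent \textbf{Main Lemma.} \textit{Let $\ex$ be the mean for a completion
of total weight $V>0$, and $\ex'$ the mean for the standard completion. Let
$\kappa\geqslant1$, and let $0<s_1\leqslant\dots\leqslant s_r$ be rational
numbers with $s_j\leqslant\max(\varepsilon_0,\kappa Z_j)$. Then every real
function $\varphi$ on the vertices satisfies}
\[ |\ex\varphi-\ex'\varphi|^2\leqslant\kappa\cdot\poly\cdot\mathcal D(\varphi),
\qquad \mathcal D(\varphi)=\sum_{j=1}^{r-1}\frac1{s_{j+1}}
\sum_{e\textit{ of level }j}\wt(e)(\nabla_e\varphi)^2 .\]

\begin{proof} We may assume that $\varphi$ has rational values. Let $V'>0$ be
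the total weight of the standard completion, and put $H'=\Lambda$. Let $H$ be
$L$ in case (i), $H_a$ in case (ii), and the class of the pencil $\psi_{x'}$ in
case (iii). In the last case we choose $\widehat Y$ so that $\psi_{x'}$ is a
morphism to $\pp^1$. By Lemmas \ref{int} and \ref{pole},
\[ V=\int H\prod[A_j],\qquad V'=\int H'\prod[A_j].\]
Put $T_j=s_1+\dots+s_j$, so that $T_j\leqslant rs_j$. The group $\gamma$ acts
linearly on all the projective spaces to which $\widehat Y$ maps. By a
hyperplane \textit{at time $\tau$} we mean the translate by $\gamma(t^\tau)$ of
a general complex hyperplane. Let $C\subset\widehat Y_K$ be the smooth curve cut
out by the factors of all the $[A_j]$, those of $[A_j]$ being taken at time
$T_j$.\\

\noindent Step 1: A function on the curve. Let $f$ be a point of the Berkovich
curve $C^{\mathrm{an}}$. Since $f[T_j]\in\Gamma_j$, its broken orbit has a break
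of length at least $c_j$ at each $T_j$. Only one unit of length is left, so
there are three possibilities.
\begin{itemize}
\item The break at some $T_j$ has length $c_j+1$. The states form a $j$-vertex,
and we let $\tilde\varphi(f)$ be the value of $\varphi$ there.
\item There is an extra break at a time $\tau(f)\in(T_j,T_{j+1})$. The states
form an edge of level $j$. We define $\tilde\varphi(f)$ by interpolating
$\varphi$ between its ends, linearly in $\tau(f)$.
\item There is an extra break before $T_1$ or after $T_r$, or the first or last
cover is missing from the broken orbit. We merge that cover with the adjacent
step, and take the value of $\varphi$ at the resulting $1$-vertex or $r$-vertex.
\end{itemize}
The states and the break times are read off from the lower envelope of the
finitely many affine functions of $\tau$ considered in \S 3.1. When $f$ moves
slightly, the existing states persist. A new state can appear only during a
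short interval around a break, or at times of large absolute value. Hence
$\tilde\varphi$ is continuous. It factors through a finite skeleton of
$C^{\mathrm{an}}$, on which it is piecewise linear with rational data (see
\cite{BPR} for skeleta and for the slope formula used below).

Cut $C$ with a hyperplane of class $H$, at time $T_a$ in case (ii) and at time
$0$ otherwise. This gives a divisor of degree $V$. Lemma \ref{lift} already
supplies $V$ distinct points of it. So each chain of the completion occurs for
exactly as many points as its weight, and the mean of $\tilde\varphi$ on the
divisor is $\ex\varphi$. The same holds for $H'$ at time $0$, with mean
$\ex'\varphi$. By the same argument, a section of $\Lambda$ at a rational time
$\tau\in(T_j,T_{j+1})$ has exactly $\wt(e)$ zeros whose states form a given edge
$e$ of level $j$.\\

\noindent Step 2: The energy. We claim that, integrating over the skeleton,
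\begin{equation}\label{energy}\int(\tilde\varphi')^2\leqslant\mathcal D(\varphi).
\end{equation}
Enlarge the skeleton by the rays leading to the zeros of the coordinates. Fix an
edge $e$ of level $j$, and a rational $\tau\in(T_j,T_{j+1})$ outside a finite
set. Consider the segments of the skeleton on which the states form $e$ and
$\tau(f)$ crosses the value $\tau$.

Let $p,p'$ be the coordinates of the two states of the $\Lambda$-step, and let
$n\geqslant1$ be the difference of their weights. On these segments
$\val(p'/p)=n\,\tau(f)$. A general section of $\Lambda$ at time $\tau$ is
dominated by its $p$-term on one side of a crossing, and by its $p'$-term on the
other. By the slope formula, $n|\tau'|$ of its zeros retract to the crossing,
where $\tau'$ is the slope of $\tau(f)$. The states of these zeros form $e$. So
$\sum|\tau'|\leqslant\wt(e)$, the sum being over all the crossings.

Integrating in $\tau$, the part of the skeleton belonging to $e$ has
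$\int(\tau')^2\leqslant\wt(e)s_{j+1}$. On this part
$|\tilde\varphi'|=|\tau'\,\nabla_e\varphi|/s_{j+1}$. Summing over $e$ proves
(\ref{energy}).\\

\noindent Step 3: The Hodge index theorem. Put
\[\Phi_j=\int HH'\,[A_j^-]\prod_{i\neq j}[A_i].\]
In this step and the next we prove
\begin{equation}\label{key}
|\ex\varphi-\ex'\varphi|^2\leqslant\frac{\poly}{VV'}
\Bigl(\sum_jT_j\Phi_j\Bigr)\mathcal D(\varphi).
\end{equation}
Replacing $t$ by a root of $t$ multiplies all the $s_j$ by the same integer and
does not change (\ref{key}). So we may assume that the $T_j$ are integers, and
that $C$ comes from the generic fiber of a smooth projective surface
$S\to\pp^1$ which maps to $\widehat Y$ and is semistable over $t=0$. We may also
assume that $\tilde\varphi$ factors through the dual graph of this fiber and is
linear on its edges. The values of $\tilde\varphi$ at the components define a
vertical $\mathbb Q$-divisor $E$, with $E^2=-\int(\tilde\varphi')^2$.

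The two families of hyperplanes of classes $H$ and $H'$ used in Step 1 define
maps from $S$ to projective spaces. We choose $S$ so that they are morphisms. Let
$\mathcal H,\mathcal H'$ be their hyperplane classes, which are nef, and put
$\alpha=\mathcal H/V-\mathcal H'/V'$. By Step 1,
$\alpha\cdot E=\ex\varphi-\ex'\varphi$.

The variety of points of $\widehat Y$ together with hyperplanes through them is
irreducible. So monodromy permutes transitively the components of a curve cut by
general hyperplanes, and these components are numerically equivalent. Our
hyperplanes are general at $t=1$, hence at a general $t$. Therefore $\alpha$ is
orthogonal to the fiber class $F$ on every connected component of $S$. So is $E$.
By the Hodge index theorem the intersection form is negative semidefinite on such
classes, whence
\[(\alpha\cdot E)^2\leqslant(-\alpha^2)(-E^2)\leqslant
\frac{2\,\mathcal H\cdot\mathcal H'}{VV'}\,\mathcal D(\varphi).\]

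\noindent Step 4: The bound on $\mathcal H\cdot\mathcal H'$. List as
$M_1,M_2,\dots$ all the hyperplane classes in $HH'\prod[A_j]$. A hyperplane at time
$\tau$ defines a divisor of class $M_\nu+\delta_\nu F$ on $\widehat Y\times\pp^1$,
where $0\leqslant\delta_\nu\leqslant\poly\cdot\tau$. These classes are nef. The
image of $S$, and the classes $\mathcal H,\mathcal H'$, are obtained from them by
discarding effective vertical parts. Hence
\[\mathcal H\cdot\mathcal H'\leqslant\prod_\nu(M_\nu+\delta_\nu F)
=\sum_\nu\delta_\nu\int_{\widehat Y}\prod_{\nu'\neq\nu}M_{\nu'}.\]
Hyperplanes at time $0$ contribute nothing. Omitting a factor $H_j$ at time $T_j$
leaves the integral $\Phi_j$.

It remains to omit $\zeta_j$, for a row $A_j$. Cut $\widehat Y$ by all the factors
other than $\zeta_j$ and $H_j$. Let $Z$ be a component of the result, of dimension
$k\leqslant\poly$. If $\bar f$ has degree $d$, the pull-back of the tautological
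subbundle becomes globally generated after twisting by $\mathcal O(d)$. So, fixing
$f$ and varying $(z_j,\ell_j)$, we cover a dense subset of $Z$ by curves with
$\zeta_j$-degree $1$ and $H_j$-degree at most $d$. Thus $H_j-d\zeta_j$ is not big
on $Z$. Siu's criterion (\cite[Thm. 2.2.15]{La}) gives
$H_j^k\cdot Z\leqslant kd\,H_j^{k-1}\zeta_j\cdot Z$. Summing over $Z$, the integral
with $\zeta_j$ omitted is at most $\poly\cdot\Phi_j$. This proves (\ref{key}).\\

\noindent Step 5: Conclusion. The class $[A_j^-]\prod_{i\neq j}[A_i]$ is a product
of nef divisors on the irreducible variety $\widehat Y$. So the Hodge inequality
holds for the pairing which it defines on nef divisors. In this pairing
\[H_j^2=Z_j,\qquad HH_j=V,\qquad H'H_j=V',\qquad HH'=\Phi_j.\]
For $U=H/V+H'/V'$ we get $2\Phi_jZ_j/(VV')\leqslant U^2H_j^2\leqslant(UH_j)^2=4$,
that is, $Z_j\Phi_j\leqslant2VV'$. Also
$\varepsilon_0\Phi_j\leqslant1\leqslant VV'$, since $\Phi_j$ is a total weight.
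Therefore, for the original $s_j$,
\[T_j\Phi_j\leqslant rs_j\Phi_j\leqslant2r\kappa VV',\]
and the lemma follows from (\ref{key}). \end{proof}

\section{An algorithm to approximate the coefficients}

We now prove Theorems \ref{A} and \ref{B}. The geometry is no longer needed, and the
algorithm handles only chains. A \textit{problem} consists of two states and a list
of insertions whose total degree is the difference of their ranks. Let $V$ be the
total weight of the problem we have to solve. We first assume $V>0$.\\

\noindent Step 1: Connect the given problem to a trivial one.

Call two problems \textit{adjacent} if, after reordering, they are two completions
of a common list, one of them standard. We allow the common list to be empty. We
build a sequence of $\poly$ problems, each adjacent to the next.

Start with $D=0$ and the empty list from $(v,d)$ to itself, which has a single chain.
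Move the lower state down, and then up to $(u,0)$, along the simple covers of Lemma
\ref{path}. At each stage use the list consisting of copies of $\Lambda$. Consecutive
problems are adjacent, through a completion of type (iii).

The last of these problems has the same chains and weights as the problem from
$(u,0,\emptyset)$ to $(v,d,\{1,\dots,D\})$ with the list
$(\eta_1,\dots,\eta_D,\Lambda,\dots,\Lambda)$, and we identify the two. Replace the
$\eta_k$ by $\Lambda$ one at a time, using type (i). For Theorem \ref{A}, then replace
the copies of $\Lambda$ by the $\sigma(\omega^j)$ one at a time. For Theorem \ref{B},
build each special class by regarding one $\Lambda$ as a row or a column, and repeatedly
trading another $\Lambda$ for one more box, using type (ii).

Every problem in the sequence has positive total weight. Indeed, in the first part the
lower state stays below $(v,d)$. The lists made of $\eta$'s and $\Lambda$'s then have
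chains as well. In the last part, a chain for the given problem can be refined to a
chain for each intermediate one.\\

\noindent Step 2: Build a network.

The network has weighted \textit{links}, divided into $\poly$ \textit{groups}. Each group
has a positive rational \textit{scale}. The conductance of a link is its weight divided
by the scale of its group.

(a) For each adjacent pair there is one group for each insertion in the common list.
Sort the list so that the scales satisfy $s_1\leqslant\dots\leqslant s_r$, and form the
graph of \S 4. Remove the vertices of positive weight, keeping the open edges, and call
the connected components of what remains \textit{strands}. By Lemma \ref{null}, a strand
is a path with at most one edge of each level, and all its edges have the same weight.

The strands and the vertices of positive weight are nodes of the network. For each
$j$-vertex of positive weight and each edge $e$ incident to it, link the vertex to the
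strand of $e$. This link has weight $\wt(e)$ and belongs to the group of $A_j$. A vertex
has $\poly$ incident edges, each of weight at most $\poly$ times its own. So the total
weight of this group is at most $\poly\cdot Z_j$. If the common list is empty, use
instead a single node, regarded as the only vertex.

(b) For each problem there is one group. The problem is needed in at most two orders, as
a completion for the preceding pair and for the following one. Pass from one order to
the other by adjacent transpositions. The chains for each of the orders met on the way
are nodes. At the two ends, link each chain, with its own weight, to the vertex it
determines, or to the strand of that vertex if it is null.

A transposition changes one state of a chain. Fix all the other states. For two
divisors, at most two chains remain in each order, with the same total weight $n$. Link
a chain of weight $n_1$ in one order to a chain of weight $n_2$ in the other, with weight
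$n_1n_2/n$. For special classes, the two orders have the same number of intermediate
cylindric shapes. Match them in lexicographic order, with links of weight $1$. This
matching can be computed in polynomial time by dynamic programming, since apart from the
size of the shape the constraints involve only cyclically consecutive rows.

So the group consists of $\poly$ \textit{layers}. Each layer has the total weight of the
problem, and couples the measures at its two ends.

(c) Attach a new pendant node to each chain of the given problem, by a link with the
weight of the chain. These links form one more layer, the \textit{last group}, of total
weight $V$ and scale $s_*$. Finally, attach a root $o$ to the single chain of the first
problem, by a link of conductance $1$.

The links at a given node, and their conductances, can be listed in polynomial time. Fix
$\kappa=\poly$ such that, whatever the orders, each group has total weight at most
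$\kappa Z$. Here $Z$ is $Z_j$ in (a) and the total weight of the problem in (b); neither
depends on the orders. Call the scales \textit{admissible} if each is at most
$\max(\varepsilon_0,\kappa Z)$, and $s_*\leqslant V$. For a function $\varphi$ on the
nodes, let $\mathcal E(\varphi)$ be the sum over all links of the conductance times the
squared difference of $\varphi$.

\begin{prop}\label{network} There is $\Pi=\poly$ such that, for all admissible scales and
all $\varphi$, the weighted mean of $\varphi$ at either end of the last layer differs from
$\varphi(o)$ by at most $\sqrt{\Pi\,\mathcal E(\varphi)}$. \end{prop}

\begin{proof} By Cauchy-Schwarz, the squared difference of the means at the two ends of a
layer is at most $\kappa\,\mathcal E(\varphi)$. For an adjacent pair, give each null vertex
the value of $\varphi$ on its strand. For an edge $e$ of level $j$, the difference
$\nabla_e\varphi$ is a sum of differences along at most two links. These links have weight
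$\wt(e)$ and scale at most $s_{j+1}$. Hence
$\mathcal D(\varphi)\leqslant2\mathcal E(\varphi)$, and the Main Lemma compares the means of
the two completions. Adding $\poly$ such estimates proves the proposition. \end{proof}

\noindent Step 3: Find good scales and estimate $V$.

Fix a small $\delta>0$. An \textit{excursion} is the random walk which starts at $o$ and
follows links with probabilities proportional to their conductances. It stops when it
returns to $o$, and it also stops with probability $\delta$ after each step. For a node
$a$, let $g(a)$ be the expectation of $(1-\delta)^\tau$, where $\tau$ is the time that the
unstopped walk from $a$ takes to reach $o$. Let $\pi(a)$ be the sum of the conductances at
$a$, so that $\pi(o)=1$.

By reversing paths, the expected number of steps of an excursion out of $a$ is
$\pi(a)g(a)$. So the expected number of steps along the links of a given group is
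\begin{equation}\label{occ}
O=\sum_{\text{links }ab\text{ in the group}}\text{conductance}(ab)\cdot(g(a)+g(b))
\leqslant\frac{2\cdot\text{total weight}}{\text{scale}}.
\end{equation}
The length of an excursion is dominated by a geometric variable of mean $1/\delta$. So, by
sampling, all the numbers $O$ can be estimated within $\varepsilon/2$, with high
probability, in time polynomial in the input size, $1/\delta$ and $1/\varepsilon$.

Start with all scales equal to $\varepsilon_0$, which is admissible. Estimate the numbers
$O$. If some estimate is at least $5$, double the scale of that group, sort the lists again,
and repeat. For such a group $O\geqslant4$, so by (\ref{occ}) the doubled scale is at most
the total weight of the group. Thus the scales stay admissible, and the loop ends after
$\poly$ rounds. We take enough samples that, with probability at least $0.9$, all the
estimates in all the rounds are accurate.

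When the loop ends, every $O$ is at most $6$, so $\sum_a\pi(a)g(a)\leqslant\poly$. At a node
$a\neq o$, the average of $g$ after one step is $g(a)/(1-\delta)$. Summation by parts gives
\[\mathcal E(g)=\mathcal E(1-g)=\frac\delta{1-\delta}\sum_{a\neq o}\pi(a)g(a)(1-g(a))
\leqslant\frac{\delta}{1-\delta}\cdot\poly.\]
Choose $\delta=\varepsilon^2/\poly$ so that $\Pi\,\mathcal E(g)\leqslant\varepsilon^2/4$.
Since $g(o)=1$ and $g\leqslant1$, Proposition \ref{network} shows that the last group has
\[(1-\varepsilon/2)\frac{2V}{s_*}\leqslant O\leqslant\frac{2V}{s_*}.\]
Return $s_*/2$ times the estimate of this $O$. Because $s_*\leqslant V$, the answer is within
$\varepsilon V$ of $V$.

The transition probabilities are rational numbers with polynomially many bits, so they can be
simulated with negligible error. We return $0$ if the loop exceeds its polynomial bound. If
$V=0$, the last group is empty, so the algorithm returns $0$ in every case. This completes
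the proof of Theorems \ref{A} and \ref{B}. \qed

\section{Examples/Final remarks}

\subsection{Permanents}
Let $X$ be the variety of complete flags in $\cx^{2n}$, and let $(a_{ji})$ be an $n\times n$
matrix of nonnegative integers. Take $\omega^j=\sum_ia_{ji}\omega_{2i-1}$, $u=\mathrm{id}$,
$v=s_1s_3\cdots s_{2n-1}$ and $d=0$. By (\ref{chev}), a chain is an ordering of these $n$
commuting reflections, and $M_u^{v,0}$ is the permanent of the matrix. So the exact
computation in Theorem \ref{A} is $\#\mathrm P$-hard (\cite{V}), and the theorem contains
the result of \cite{JSV} for matrices with unary entries.

\subsection{Final remarks}
1. \textit{Three arbitrary classes.} The proof needs two properties of the same class $A^+$.
It must bound the cost of moving the condition $A$, which is the inequality
$Z_j\Phi_j\leqslant2VV'$. It must also be nonzero wherever the graph branches, which is Lemma
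\ref{null}. For a general Schubert class $A$, even a rectangle on a Grassmannian, we know of
no class with both properties. We leave open whether the general equivariant quantum
Littlewood-Richardson coefficient admits an FPRAS.

2. \textit{Equivariant special classes.} Theorem \ref{B} is not equivariant. Its proof moves
each subspace $U_j$ by the whole group $GL(m)$, and this freedom is lost after twisting over
$(\pp^1)^D$.

\begin{thebibliography}{LNSSS}

\bibitem[BPR]{BPR} Baker, M., Payne, S., Rabinoff, J., On the structure of non-archimedean
analytic curves, {\em Contemp. Math.} {\bf 605} (2013), 93-121

\bibitem[Be]{Be} Bertram, A., Quantum Schubert calculus, {\em Adv. Math.} {\bf 128} (1997),
289-305

\bibitem[BH]{BH} Br\"and\'en, P., Huh, J., Lorentzian polynomials, {\em Ann. of Math.}
{\bf 192} (2020), 821-891

\bibitem[Br]{Br} Brion, M., Lectures on the geometry of flag varieties, {\em Topics in
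cohomological studies of algebraic varieties}, Birkh\"auser, 2005, 33-85

\bibitem[BCMP]{BCMP} Buch, A. S., Chaput, P.-E., Mihalcea, L. C., Perrin, N., Finiteness of
cominuscule quantum $K$-theory, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 46} (2013), 477-494

\bibitem[FFKM]{FFKM} Feigin, B., Finkelberg, M., Kuznetsov, A., Mirkovi\'c, I.,
Semi-infinite flags II, {\em Amer. Math. Soc. Transl. Ser. 2} {\bf 194} (1999), 113-148

\bibitem[FW]{FW} Fulton, W., Woodward, C., On the quantum product of Schubert classes,
{\em J. Algebraic Geom.} {\bf 13} (2004), 641-661

\bibitem[G]{G} Givental, A., Equivariant Gromov-Witten invariants, {\em IMRN} (1996), 613-663

\bibitem[HY]{HY} Hodges, R., Yin, H., The weight of three flags, arXiv:2612.45309

\bibitem[JSV]{JSV} Jerrum, M., Sinclair, A., Vigoda, E., A polynomial-time approximation
algorithm for the permanent of a matrix with nonnegative entries, {\em J. ACM} {\bf 51}
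(2004), 671-697

\bibitem[Kim]{Kim} Kim, B., On equivariant quantum cohomology, {\em IMRN} (1996), 841-851

\bibitem[KS]{KS} Korff, C., Stroppel, C., The $\widehat{\mathfrak{sl}}(n)_k$-WZNW fusion
ring: a combinatorial construction and a realisation as quotient of quantum cohomology,
{\em Adv. Math.} {\bf 225} (2010), 200-268

\bibitem[La]{La} Lazarsfeld, R., Positivity in algebraic geometry I, {\em Springer}, 2004

\bibitem[LNSSS]{LNSSS} Lenart, C., Naito, S., Sagaki, D., Schilling, A., Shimozono, M.,
A uniform model for Kirillov-Reshetikhin crystals I: lifting the parabolic quantum Bruhat
graph, {\em IMRN} (2015), 1848-1901

\bibitem[Mi1]{Mi1} Mihalcea, L. C., Equivariant quantum Schubert calculus, {\em Adv. Math.}
{\bf 203} (2006), 1-33

\bibitem[Mi2]{Mi2} Mihalcea, L. C., On equivariant quantum cohomology of homogeneous spaces:
Chevalley formulae and algorithms, {\em Duke Math. J.} {\bf 140} (2007), 321-350

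\bibitem[N1]{N1} Narayanan, H., On the complexity of computing Kostka numbers and
Littlewood-Richardson coefficients, {\em J. Algebraic Combin.} {\bf 24} (2006), 347-354

\bibitem[N2]{N2} Narayanan, H., Estimating certain non-zero Littlewood-Richardson
coefficients, {\em preprint}, 2013

\bibitem[OA]{OA} OpenAI, Approximate counting of common bases of two matroids,
{\em preprint}, 2026 (cited from memory)

\bibitem[PR]{PR} Pak, I., Robichaux, C., Vanishing of Schubert coefficients in probabilistic
polynomial time, {\em preprint}, 2025

\bibitem[Po]{Po} Postnikov, A., Affine approach to quantum Schubert calculus,
{\em Duke Math. J.} {\bf 128} (2005), 473-509

\bibitem[V]{V} Valiant, L. G., The complexity of computing the permanent,
{\em Theoret. Comput. Sci.} {\bf 8} (1979), 189-201

\bibitem[Z]{Z} Zhang, S., Admissible pairing on a curve, {\em Invent. Math.} {\bf 112} (1993),
171-193

\end{thebibliography}
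\end{document}
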